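\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.05in]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tF}{\overline{F}}
\newcommand{\Jc}{\overset{J_1}{\Rightarrow}}
\newcommand{\Mc}{\overset{M_1}{\Rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Necessary and sufficient conditions for functional convergence of renewal shot noise processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study renewal shot noise processes whose response function varies regularly with index $\beta$ and whose inter-shot law is attracted to an $\alpha$-stable law. For $\alpha\in[1,2]$ and all $\beta>-1/\alpha$ we find necessary and sufficient conditions for weak convergence in $D[0,\infty)$ under the $J_1$ and $M_1$ topologies. This settles the problem for decreasing response functions left open by Iksanov, Marynych and Meiners. It also proves Iksanov's conjecture for $\alpha=1$, after a necessary correction of the limit by a deterministic term. Monotonicity of the response function is replaced by a bound on its $p$-variation with $1/p+1/\alpha>1$. We show that this range of $p$ is optimal, and that there is no inter-shot law for which the bound can simply be dropped. For $\alpha<1$ no such bound is needed.
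\end{abstract}

\section{Introduction}

Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ positive random variables, and let $(S_k)_{k\geq0}$ be the random walk with steps $\xi_k$ and $S_0=0$. Write
$$N(x):=\#\{k\geq 0:S_k\leq x\},\quad \tF(x):=\mmp\{\xi>x\},\quad m(x):=\me(\xi\wedge x),\quad \mu:=\me\xi.$$
Given a function $h$ in the Skorohod space $D:=D[0,\infty)$, the {\it renewal shot noise process} with {\it response function} $h$ is
$$X(x):=\sum_{k\geq0}h(x-S_k)1_{\{S_k\leq x\}},\quad x\geq0.$$
We extend all elements of $D$ by zero to the negative halfline, and set $H(x):=\int_0^xh(y)\dd y$. Weak convergence in $D$ under the $J_1$ and $M_1$ topologies (see \cite{Whitt}) is denoted by $\Jc$ and $\Mc$. Our purpose is to decide when $(X(ut))_{u\geq 0}$, centered and normalized, converges in $D$ as $t\to\infty$, assuming that $h$ varies regularly with index $\beta$ and that $\xi$ is attracted to an $\alpha$-stable law.

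Iksanov \cite[Theorem 1.1]{Iks} proved such convergence for eventually nondecreasing $h$ and $\alpha\neq1$, and stated a conjecture for $\alpha=1$. The Gaussian part of his theorem was carried over to more general counting processes in \cite{IR}, again for eventually nondecreasing $h$. For eventually nonincreasing $h$, $\alpha\in(1,2]$ and $\beta>-1/\alpha$, Iksanov, Marynych and Meiners \cite{IMM} obtained convergence of finite-dimensional distributions. They showed that the limit has unbounded paths if $\alpha<2$ and $\beta<0$, and left functional convergence in the other cases open (see the introduction to the arXiv version). The case $\alpha<1$ was settled for eventually monotone $h$ in \cite{IKMS}. We know of no further progress on functional convergence for $\alpha\in[1,2]$.

We label the assumptions on $\xi$ as in \cite{Iks}, with $\ell$ slowly varying at $\infty$.

\smallskip
\noindent (A1) $\sigma^2:={\rm Var}\,\xi\in(0,\infty)$. Here $\alpha:=2$.

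\noindent (A2) $\sigma^2=\infty$ and $\me\xi^21_{\{\xi\leq x\}}\sim\ell(x)$. Here $\alpha:=2$.

\noindent (A3), (A4), (A5) $\tF(x)\sim x^{-\alpha}\ell(x)$ with $\alpha\in(1,2)$, $\alpha\in(0,1)$ and $\alpha=1$, respectively.

\smallskip
\noindent In case (A1) put $c(t):=\sigma\sqrt t$. In cases (A2), (A3) and (A5) let $c(t)\to\infty$ be a positive continuous function with $t\ell(c(t))\sim c^\alpha(t)$. In these four cases define
$$a(t):=c\Big(\frac t{m(t)}\Big),\qquad \mu_t:=\begin{cases}\mu,&\alpha>1,\\ m(a(t)),&\alpha=1,\end{cases}\qquad X_t(u):=\frac{\mu_tX(ut)-H(ut)}{a(t)h(t)},$$
and let $W$ be the L\'evy process for which $\psi(z):=\log\me e^{\ii zW(1)}$ is given by
\begin{equation}\label{psi}
\psi(z)=\begin{cases}-z^2/2,&\alpha=2,\\
-|z|^\alpha\Gamma(1-\alpha)\big(\cos(\pi\alpha/2)+\ii\sin(\pi\alpha/2)\,{\rm sgn}\,z\big),&1<\alpha<2,\\
-\pi|z|/2+\ii z\log|z|+\ii\gamma z,&\alpha=1,\end{cases}
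\end{equation}
where $\gamma$ is Euler's constant. In case (A4) put $X_t(u):=\tF(t)X(ut)/h(t)$, and let $W$ be the inverse of the subordinator with Laplace exponent $s\mapsto\Gamma(1-\alpha)s^\alpha$. In all cases set
$$Y(u):=\int_{[0,\,u]}(u-y)^\beta\dd W(y),\quad u\geq0.$$
Finally, $V_p(f;I):=\sup\big(\sum_i|f(y_i)-f(y_{i-1})|^p\big)^{1/p}$, with the supremum over $y_0<\ldots<y_k$ in $I$, is the $p$-variation of $f$ on $I$, and
$$g_t(x):=\sup_{0\leq y\leq t}\int_y^{y+x}h(z)\dd z,\quad x\geq0.$$
The function $g_t(x)$ measures the largest deficit in $X$ that an interval of length $x$ without shots can cause.

\begin{thm}\label{main}
Let $h\in D$ vary regularly at $\infty$ with index $\beta$. In case (A4) assume that $\beta>-\alpha$. In the other cases assume that $\beta>-1/\alpha$ and that, for some $p\in[1,\infty)$ with $1/p+1/\alpha>1$,
\begin{equation}\label{V}
V_p(h;[x,2x])=O(h(x)),\quad x\to\infty.
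\end{equation}
Then the finite-dimensional distributions of $X_t$ converge to those of $Y$ as $t\to\infty$. Moreover:

\smallskip
\noindent (A1), (A2) The processes $X_t$ converge weakly under the $M_1$ topology if and only if
\begin{equation}\label{G}
\lim_{t\to\infty}t\,\mmp\{g_t(\xi)>\varepsilon a(t)h(t)\}=0\quad\text{for all }\varepsilon>0.
\end{equation}
When this holds, $X_t\Jc Y$.

\smallskip
\noindent (A3), (A5) The processes $X_t$ converge weakly under the $M_1$ topology if and only if
\begin{equation}\label{M}
\lim_{t\to\infty}\ \sup_{a(t)\leq x\leq y\leq t}\frac{h(x)-h(y)}{h(t)}=0.
\end{equation}
When this holds, $X_t\Mc Y$. Condition \eqref{M} is satisfied if $\beta>0$ and violated if $\beta<0$. Convergence under the $J_1$ topology takes place if and only if $\beta>0$.

\smallskip
\noindent (A4) $X_t\Jc Y$.
\end{thm}

Eventually monotone regularly varying functions satisfy \eqref{V} with $p=1$. For them the theorem takes the following form.

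\begin{cor}\label{cor}
Let $\alpha\in[1,2]$, and let $h\in D$ vary regularly with index $\beta>-1/\alpha$.

\noindent (a) If $h$ is eventually nondecreasing, then $X_t\Mc Y$. Also, $X_t\Jc Y$ unless $\alpha<2$ and $\beta=0$.

\noindent (b) Let $h$ be eventually nonincreasing. For $\alpha<2$, $X_t\Mc Y$ if and only if $h(a(t))\sim h(t)$. For $\alpha=2$, $X_t\Jc Y$ if and only if $t\,\mmp\{H(\xi)>\varepsilon a(t)h(t)\}\to0$ for all $\varepsilon>0$.

\noindent (c) In case (A1), let $h$ be eventually nonincreasing with $h(x)\sim x^\beta$, $\beta\in(-1/2,0)$. Then $X_t\Jc Y$ if and only if
$$\mmp\{\xi>x\}=o\big(x^{-(2+2\beta)/(1+2\beta)}\big),\quad x\to\infty.$$
\end{cor}

\begin{rem}
We shall see that $\mu_t\sim m(t)$, so our normalizations are asymptotically those of \cite{Iks}. Part (a) with $\alpha=1$ is Conjecture (A5) of that paper, except that the term $\ii\gamma z$ of \eqref{psi} is missing there. Thus the conjectured centering, normalization and topology are correct, but $\gamma u^{\beta+1}/(\beta+1)$ must be added to the conjectured limit.

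Parts (b) and (c) answer the question from \cite{IMM}. Functional convergence can fail even when $Y$ has paths in $D$. For example, in case (A3) both $h(x)\sim1/\log x$ and $h(x)\sim1/\log\log x$, taken monotone, lead to $Y=W$, but only the second gives $M_1$ convergence.
\end{rem}

\begin{rem}
The ranges of $\beta$ are maximal. For $\alpha\geq1$ and $\beta\leq-1/\alpha$ the integral defining $Y$ diverges, and for $\alpha<1$ and $\beta\leq-\alpha$ the paths of $Y$ are not in $D$ by \cite{IKMS}. Case (A4) is only a modest extension of \cite{IKMS}, included to complete the picture.
\end{rem}

\begin{rem}
Tail conditions of the type found in (c) are known from the H\"olderian invariance principle \cite{RS} and from the theory of fractional linear processes \cite{JN}. The critical exponent there is the larger number $2/(1+2\beta)$. The link between $M_1$ convergence and a monotone response to a single large jump goes back to Avram and Taqqu \cite{AT}. As in \cite{IKMS}, our proof treats recent and remote shots separately. Its main new ingredient is the decomposition \eqref{dec}, in which the effect of the recent past is reduced to a term of fixed sign produced by long inter-shot intervals. Two-sided bounds on this term give both necessity and sufficiency.
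\end{rem}

Section \ref{var} recalls how Stieltjes integrals are estimated through $p$-variation, and Section \ref{lim} lists the properties of $Y$ that we need. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{pr}. Section \ref{sharp} shows that condition \eqref{V} is sharp. Auxiliary lemmas are placed in the Appendix.

\section{Estimating Stieltjes integrals via $p$-variation}\label{var}

For $p\geq1$ the functional $V_p$ is a seminorm, it is subadditive over adjacent closed intervals, and
\begin{equation}\label{interp}
V_{p'}(f;I)^{p'}\leq \big(2\sup\nolimits_I|f|\big)^{p'-p}V_p(f;I)^p,\quad p'>p.
\end{equation}
By convexity, the $p$-variation of a continuous piecewise linear function equals that of the sequence of its values at the nodes. Put $\|f\|_{p,I}:=\sup_I|f|+V_p(f;I)$.

Let $\rho$ be right-continuous, with $\dd\rho$ consisting of finitely many atoms and an absolutely continuous part on $[v,w]$. If $p,q\geq1$ and $1/p+1/q>1$, then
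\begin{equation}\label{young}
\bigg|\int_{(v,\,w]}f(y)\dd\rho(y)\bigg|\leq C_{p,q}\|f\|_{p,[v,w]}V_q(\rho;[v,w]).
\end{equation}
For sums $\sum_if(y_i)(\rho(y_i)-\rho(y_{i-1}))$ this is the Love--Young inequality \cite{Young}. A function of finite $p$-variation has at most countably many discontinuities. Hence, by dominated convergence, these sums tend to the integral along partitions which contain the atoms and whose mesh tends to zero. See \cite[Section 3]{CNP} for a discussion of this inequality in limit theorems for weighted sums.

\section{Properties of the limit processes in Theorem \ref{main}}\label{lim}

For $f\in D$ and $\delta>0$ set
$$\Psi_\delta f(u):=\delta^\beta f(u-\delta)+\beta\int_\delta^\infty f(u-x)x^{\beta-1}\dd x,\quad u\geq0.$$
This is $\int_{[0,\,u-\delta]}(u-y)^\beta\dd f(y)$, integrated by parts. The map $\Psi_\delta$ is continuous under locally uniform convergence. An $M_1$-convergent sequence is locally uniformly bounded and converges at the continuity points of its limit. So, for $u>\delta$, the functional $f\mapsto\Psi_\delta f(u)$ is $M_1$-continuous at every $f$ which is continuous at $u-\delta$.

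\smallskip
\noindent (P1) $\Psi_\delta W(u)\to Y(u)$ in probability as $\delta\to0$.

In case (A4) this is monotone convergence. In the other cases it is the definition of $Y(u)$. The logarithm of the characteristic function of $\Psi_{\delta'}W(u)-\Psi_\delta W(u)$ is $\int_{\delta'}^\delta\psi(zx^\beta)\dd x$ for $\delta'<\delta\leq u$, so the limit exists precisely when $\beta>-1/\alpha$.

\smallskip
\noindent (P2) In cases (A1), (A2) and (A4), the convergence in (P1) is a.s.\ locally uniform, and $Y$ is continuous.

Indeed, $W$ is locally H\"older continuous of any order $\omega<1/2$ if $\alpha=2$, and of any order $\omega<\alpha$ in case (A4) (see \cite[Section 1.1]{IKMS}). Take a positive $\omega>-\beta$. For $\delta'<\delta$ the difference $\Psi_{\delta'}W(u)-\Psi_\delta W(u)$ equals
$$\delta'^\beta(W(u-\delta')-W(u))-\delta^\beta(W(u-\delta)-W(u))+\beta\int_{\delta'}^\delta(W(u-x)-W(u))x^{\beta-1}\dd x,$$
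which is $O(\delta^{\beta+\omega})$ locally uniformly in $u$.

\smallskip
\noindent (P3) If $\beta=0$, then $Y=W$. If $\beta>0$, then $Y=\Psi_0W$, where $\Psi_0f(u):=\beta\int_0^uf(u-x)x^{\beta-1}\dd x$. In that case
$$\sup_{[0,T]}|\Psi_\delta f-\Psi_0f|\leq2\delta^\beta\sup_{[0,T]}|f|,$$
and $\Psi_0$ is continuous from $(D,M_1)$ to $C[0,\infty)$.

The continuity follows from H\"older's inequality, because $M_1$ convergence implies convergence in $L_r[0,T]$ for every finite $r$.

\section{Proof of Theorem \ref{main}}\label{pr}

Fix $T\geq3$. Inequalities are claimed for large $t$. The letter $J$ denotes a positive integer, and $\delta:=2^{-J}$. Constants $C$ do not depend on $t$, $J$ or running indices, while $C_J$ may depend on $J$. We call random variables $R_{t,J}$ {\it negligible} if
$$\lim_{J\to\infty}\limsup_{t\to\infty}\mmp\{|R_{t,J}|>\varepsilon\}=0\quad\text{for all }\varepsilon>0.$$
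The symbols $O_P$ and $o_P$ refer to $t\to\infty$ with $J$ fixed. Until the last part of the proof we assume $\alpha\in[1,2]$, and write
$$a:=a(t),\qquad b:=a(t)h(t),\qquad n:=t/\mu_t,\qquad Z_t(u):=\frac{\mu_tN(ut)-ut}{a},\quad u\geq0.$$
Lemma \ref{flt} gives $Z_t\Mc W$. Since $a=o(t)$ by Lemma \ref{scale}, it follows that $N(t)/n\to1$ in probability.

We first modify $h$ near zero. Take a large $x_0\geq2$ and replace $h$ by the constant $h(x_0)$ on $[0,x_0)$. On $[0,T]$ this changes $X_t$ by at most
$$Cb^{-1}\Big(1+\mu_t\sup_{x\leq Tt}\big(N(x)-N(x-x_0)\big)\Big).$$
The supremum is $O_P(\log t)$ by Lemma \ref{count} and a union bound, and $b/\mu_t$ varies regularly with index $\beta+1/\alpha>0$. So the change is $o_P(1)$. The function $g_t$ changes by $O(1)$, hence \eqref{G} and \eqref{M} are unaffected. We may therefore assume that $h$ is constant on $[0,2]$, that it is bounded away from $0$ and $\infty$ on compact sets, and that
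\begin{equation}\label{Vall}
\|h\|_{p,[x/2,\,x]}\leq Ch(x),\quad x\geq1.
\end{equation}

Choose $q>\alpha$ such that $1/p+1/q>1$ and $1/q>-\beta$, with $q<2$ if $\alpha<2$. Then choose $\kappa$ with $(-\beta)\vee0<\kappa<1/q$, and $\eta>0$ so small that
$$\lambda:=1-\eta-\kappa q>0,\qquad \nu:=\kappa+(\beta\wedge0)-2\eta>0.$$
For $0\leq j\leq j_t:=\lfloor\log_2t\rfloor$ put
$$s_j:=2^{-j}t,\qquad\theta_j:=2^{-\kappa j}a,\qquad n_j:=\lceil2^{-(1-\eta)j}n\rceil.$$
Both $\theta_j$ and $2^{-(1-\eta)j}n$ tend to infinity uniformly in $j\leq j_t$. Potter's bound \cite[Theorem 1.5.6]{BGT}, applied to $m$ and to $h$, yields
\begin{equation}\label{potter}
\frac{s_j}{m(s_j)}\leq C2^{-\eta j/2}n_j,\qquad \sum_{j=J}^{j_t}2^{\eta j}\theta_jh(s_j)\leq C2^{-\nu J}b.
\end{equation}
By Lemma \ref{scale}, with $r:=q\wedge2$,
\begin{equation}\label{trunc}
n_j\Big(\tF(\theta_j)+\theta_j^{-r}\me\xi^r1_{\{\xi\leq\theta_j\}}+\theta_j^{-1}\big|\mu_t-\me\xi1_{\{\xi\leq\theta_j\}}\big|\Big)\leq C2^{-\lambda j}.
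\end{equation}

The intervals $I_k:=[S_{k-1},S_k)$, $k\in\mn$, will be called {\it gaps}. Let $L_j$ be the union of the gaps longer than $\theta_j$. With $|\cdot|$ denoting Lebesgue measure, set
$$\rho(x):=\mu_tN(x)-x,\qquad\rho_j(x):=\rho(x)+|[0,x]\cap L_j|,\quad x\geq0.$$
Let $M_t$ be the largest length of a gap starting in $[0,Tt]$. By Lemma \ref{count}, the expected number of such gaps longer than $ya$ is at most $Cn\tF(ya)$. Hence, by Lemma \ref{scale},
\begin{equation}\label{Mt}
M_t=O_P(a),\qquad |[0,Tt]\cap L_J|=O_P(a),\qquad\text{and}\quad M_t=o_P(a)\ \text{ if }\alpha=2.
\end{equation}

\noindent {\sc Step 1. A uniform bound on each scale}. Put $K:=\lceil2/\lambda\rceil$. Let $\Omega_j$ be the event that, for every $x\in[0,Tt]$, the interval $[x-s_j,x]$ meets at most $K$ gaps longer than $\theta_j$, and
$$V_q(\rho_j;[x-s_j,x])\leq2^{\eta j}\theta_j.$$
We claim that
\begin{equation}\label{omega}
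\mmp(\Omega_j^c)\leq C2^{-j},\quad0\leq j\leq j_t.
\end{equation}
Each of these intervals lies in a window $[v,v+2s_j]$ with $v=(i-1)s_j$ for an integer $0\leq i\leq T2^j$. It is enough to show that both properties hold on a fixed window with probability at least $1-C4^{-j}$.

Let $\tau:=N(v)$, so that $S_\tau$ is the first renewal after $v$. As $\tau$ is a stopping time, $\xi_{\tau+1},\xi_{\tau+2},\ldots$ are independent copies of $\xi$. By Lemma \ref{count} and \eqref{potter}, the event $B:=\{S_{\tau+n_j}>v+2s_j\}$ fails with probability at most $\exp(1-2^{\eta j/2}/C)\leq C4^{-j}$. On $B$ the window meets no gaps other than $I_\tau$ (absent if $\tau=0$) and $I_{\tau+1},\ldots,I_{\tau+n_j}$. By \eqref{trunc}, the probability that at least $K$ of the latter are longer than $\theta_j$ is at most $(n_j\tF(\theta_j))^K\leq C4^{-j}$. This gives the first property.

The total variation of $\rho_j$ on $[v,S_\tau]$ is at most $\theta_j+\mu_t$. On $[S_\tau,S_{\tau+n_j}]$ compare $\rho_j$ with the linear interpolation of its values at the renewals. The difference equals $-\mu_t(y-S_{k-1})/\xi_k$ for $y\in I_k$. By \eqref{interp}, its $q$-variation is at most $C\mu_tn_j^{1/q}$. Since $\mu_tn^{1/q}=o(a)$ and $(1-\eta)/q>\kappa$, we have $\mu_t\leq\mu_tn_j^{1/q}\leq C\theta_j$.

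The increments of the interpolation between renewals are $\zeta_i:=\mu_t-\xi_{\tau+i}1_{\{\xi_{\tau+i}\leq\theta_j\}}$. By \eqref{trunc}, $n_j|\me\zeta_1|\leq C\theta_j$. Thus, on $B$,
$$V_q(\rho_j;[v,v+2s_j])\leq C\theta_j+V,$$
where $V$ is the $q$-variation of the partial sums of $d_i:=\zeta_i-\me\zeta_i$, $1\leq i\leq n_j$. We have $|d_i|\leq\theta_j$, and $\sum_i\me|d_i|^r\leq C\theta_j^r$ by \eqref{trunc}. By Lemma \ref{mom}, each moment of $V/\theta_j$ is bounded uniformly in $t$ and $j$. Markov's inequality with a moment of order at least $2/\eta$ gives $\mmp\{C\theta_j+V>2^{\eta j}\theta_j\}=O(4^{-j})$, which proves \eqref{omega}.

We note two consequences. First, $\Omega_J^*:=\bigcap_{j=J}^{j_t}\Omega_j$ has probability at least $1-C2^{-J}$. Second, on $\Omega_J$ we have $V_q(\rho;[0,Tt])\leq C_Ja+|[0,Tt]\cap L_J|$. As $J$ is arbitrary, \eqref{Mt} gives
\begin{equation}\label{VZ}
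V_q(Z_t;[0,T])=O_P(1).
\end{equation}

\noindent {\sc Step 2. Decomposition of $X_t$}. Put $h_t(y):=h(ty)/h(t)$. For $x=ut$, $u\in[0,T]$,
\begin{equation}\label{split}
X_t(u)=\int_{[0,\,u-\delta]}h_t(u-y)\dd Z_t(y)+\frac1b\int_{(x-s_J,\,x]}h(x-y)\dd\rho(y).
\end{equation}
On $[\delta,T]$ the functions $h_t(y)-y^\beta$ tend to zero uniformly, and their $p$-variations are bounded by \eqref{Vall}. By \eqref{interp} they tend to zero in $\|\cdot\|_{p',[\delta,T]}$ for all $p'>p$. Choose such a $p'$ with $1/p'+1/q>1$. By \eqref{young} and \eqref{VZ}, the first term in \eqref{split} equals $\Psi_\delta Z_t(u)+o_P(1)$ uniformly in $u\in[0,T]$. The atom of $\dd Z_t$ at zero is harmless here, since its mass $\mu_t/a$ tends to zero.

Split $(x-s_J,x]$ into the intervals $\Delta_j:=(x-s_j,x-s_{j+1}]$, $J\leq j<j_t$, and $\Delta_{j_t}:=(x-s_{j_t},x]$. On $\Delta_j$ write $\dd\rho(y)=\dd\rho_j(y)-1_{L_j}(y)\dd y$. Recall that $h$ is constant on $[0,s_{j_t}]\subset[0,2]$. By \eqref{young}, \eqref{Vall} and \eqref{potter}, on $\Omega_J^*$ we have, for all $x\in[0,Tt]$,
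$$\sum_{j=J}^{j_t}\bigg|\int_{\Delta_j}h(x-y)\dd\rho_j(y)\bigg|\leq C\sum_{j=J}^{j_t}h(s_j)2^{\eta j}\theta_j\leq C2^{-\nu J}b.$$
We have proved that
\begin{equation}\label{dec}
X_t(u)=\Psi_\delta Z_t(u)-G(ut)+R(u),\qquad G(x):=\frac1b\sum_{j=J}^{j_t}\int_{\Delta_j\cap L_j}h(x-y)\dd y\geq0,
\end{equation}
where $\sup_{[0,T]}|R|$ is negligible.

\smallskip
\noindent {\sc Step 3. Two-sided bounds for $G$}. The sets $L_j$ increase with $j$. Therefore $G=\sum_{i=J}^{j_t}G_i$, where
$$G_J(x):=\frac1b\int_{(x-s_J,\,x]\cap L_J}h(x-y)\dd y,\qquad G_i(x):=\frac1b\int_{(x-s_i,\,x]\cap(L_i\setminus L_{i-1})}h(x-y)\dd y,\quad i>J.$$
Work on $\Omega_J^*\cap\{M_t\leq t\}$, and let $x\leq Tt$. At most $K$ gaps contribute to each $G_i(x)$, and none does unless $\theta_i<M_t$. For $i>J$ their lengths are at most $\theta_{i-1}\leq2\theta_i$. Lemma \ref{gap} gives $G_J(x)\leq Cg_t(M_t)/b$ and $G_i(x)\leq Cg_t(\theta_i)1_{\{\theta_i<M_t\}}/b$ for $i>J$. Summing a geometric series by means of \eqref{g2}, we obtain on this event
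\begin{equation}\label{up}
\sup_{x\leq Tt}\sum_{i>J}G_i(x)\leq\frac{Cg_t(\theta_J\wedge M_t)}b,\qquad\sup_{x\leq Tt}G(x)\leq\frac{Cg_t(M_t)}b.
\end{equation}

In the other direction, suppose that $M_t\leq t$. Take $k\leq N(t)$ and $y\in[0,t]$, and put $x:=S_k+y\leq3t$. Then $\int_y^{y+\xi_k}h(z)\dd z=\int_{I_k}h(x-z)\dd z$. The part of the last integral over $z\leq x-s_J$ is at most $C_Jh(t)M_t$. The part over $\Delta_j$ is counted in $bG(x)$ if $\xi_k>\theta_j$, and is at most $C\theta_jh(s_j)$ otherwise. By \eqref{potter},
\begin{equation}\label{low}
\max_{k\leq N(t)}\frac{g_t(\xi_k)}b\leq\sup_{x\leq Tt}G(x)+C2^{-\nu J}+C_J\frac{M_t}a\quad\text{on }\{M_t\leq t\}.
\end{equation}

\noindent {\sc Step 4. Finite-dimensional distributions}. Clearly $X_t(0)\to0$. Fix $u\in(0,T]$ and put $x:=ut$. We show that $G(x)$ is negligible. Since $a=o(t)$, we may work on $\{M_t\leq s_J\}$.

If $i>J$ and $\theta_i\geq s_i$, then $G_i(x)\leq H(s_i)/b\leq C\theta_ih(s_i)/b$ by Karamata's theorem. By \eqref{potter}, these terms add up to at most $C2^{-\nu J}$. For every other $i\geq J$, a gap contributing to $G_i(x)$ has length in $(\theta_i,2s_i]$, and so starts in $(x-3s_i,x]$. By Lemma \ref{count}, \eqref{potter} and \eqref{trunc}, such a gap exists with probability at most $Cn_i\tF(\theta_i)\leq C2^{-\lambda i}$. Summing over $i\geq J$ proves the claim.

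Now combine \eqref{dec}, the continuity of $f\mapsto\Psi_\delta f(u)$, (P1) and the approximation theorem \cite[Theorem 3.2]{Bil}. For any $u_1,\ldots,u_k\geq0$ we get
\begin{equation}\label{fdd}
\big(Z_t,X_t(u_1),\ldots,X_t(u_k)\big)\Rightarrow\big(W,Y(u_1),\ldots,Y(u_k)\big)\quad\text{in }(D,M_1)\times\mr^k.
\end{equation}
In particular, any weak limit of $X_t$ in $D$ has the finite-dimensional distributions of $Y$.

\smallskip
\noindent {\sc Cases (A1) and (A2)}. Since $W$ is continuous, $\Psi_\delta Z_t\Jc\Psi_\delta W$. Assume \eqref{G}. By Lemma \ref{count},
$$\mmp\{g_t(M_t)>\varepsilon b\}\leq Ct\,\mmp\{g_t(\xi)>\varepsilon b\}\to0.$$
So $\sup_{[0,Tt]}G$ is negligible by \eqref{up}. Then \eqref{dec}, (P2) and the approximation theorem give $X_t\Jc Y$.

Conversely, let $X_t$ converge under the $M_1$ topology. The limit $Y$ is continuous, so the convergence holds in the locally uniform sense. Thus the processes $X_t-\Psi_\delta Z_t$ are tight with continuous limit points, and \eqref{fdd} identifies their limit as $Y-\Psi_\delta W$. By (P2), $\sup_{[0,T]}|X_t-\Psi_\delta Z_t|$ is negligible. By \eqref{dec}, so is $\sup_{[0,Tt]}G$. The left-hand side of \eqref{low} does not depend on $J$, and $M_t=o_P(a)$. Hence that side tends to zero in probability. As $\mmp\{N(t)\geq n/2\}\to1$, we obtain
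$$\big(1-\mmp\{g_t(\xi)>\varepsilon b\}\big)^{\lfloor n/2\rfloor}\to1,$$
which is \eqref{G}.

\smallskip
\noindent {\sc Cases (A3) and (A5) with $\beta>0$}. Here $h_t(y)\to y^\beta$ uniformly on $[0,1]$ by \cite[Theorem 1.5.2]{BGT}. This implies \eqref{M} and, by Lemma \ref{gap}, $g_t(\theta_J)\leq C2^{-\kappa J}b$. On $\Omega_J$ we also have
$$\sup_{[0,Tt]}G_J\leq K(M_t/a)(\delta^\beta+o(1)).$$
Together with \eqref{up}, this shows that $\sup_{[0,Tt]}G$ is negligible. By \eqref{dec} and (P3), $\sup_{[0,T]}|X_t-\Psi_0Z_t|\to0$ in probability, and $X_t\Jc Y$ follows.

\smallskip
\noindent {\sc Cases (A3) and (A5) with $\beta\leq0$}. Consider the condition
\begin{equation}\label{B}
\sup_{a\leq x\leq t}h(x)=O(h(t)).
\end{equation}
It follows from \eqref{M} on taking $y=t$. It also follows from $M_1$ convergence of $X_t$. Indeed, that convergence implies $\sup_{[0,T]}|X_t|=O_P(1)$, and we always have $\sup_{[0,T]}|\Psi_\delta Z_t|=O_P(1)$. Using \eqref{dec} and \eqref{low} with $J$ large, we get $\max_{k\leq N(t)}g_t(\xi_k)=O_P(b)$. On the other hand, $n\tF(a)\to1$ gives
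\begin{equation}\label{third}
\liminf_{t\to\infty}\mmp\Big\{\max_{k\leq N(t)}\xi_k>a\Big\}\geq1-e^{-1/2}>1/3.
\end{equation}
Hence $g_t(a)=O(b)$, which is equivalent to \eqref{B} by Lemma \ref{gap}.

If $\beta<0$, then $h(a)/h(t)\to\infty$, so \eqref{M} and $M_1$ convergence both fail. We may now assume that $\beta=0$ and that \eqref{B} holds. By \eqref{g2}, $g_t(\theta_J)\leq C2^{-\kappa\chi J}b$ with $\chi>0$. So the first supremum in \eqref{up} is negligible. Put
$$\Phi(x):=\frac1b\int_{[0,\,x]\cap L_J}h(x-y)\dd y.$$
Slow variation of $h$ and \eqref{Mt} give $\Phi(x)=G_J(x)+a^{-1}|[0,x-s_J]\cap L_J|+o_P(1)$ uniformly in $x\leq Tt$. Also, $\Psi_\delta Z_t(u)=Z_t(u-\delta)$. By \eqref{dec}, $X_t(u)+\Phi(ut)$ therefore differs from $\rho_J(ut-s_J)/a$ by a uniformly negligible term. On $\Omega_J$ the increments of the latter function over intervals of length at most $\delta$ are bounded by $2^{(\eta-\kappa)J}$. Since $\eta<\kappa$,
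\begin{equation}\label{star}
\sup_{0\leq u\leq v\leq T,\ v-u\leq\delta}\big|X_t(v)-X_t(u)+\Phi(vt)-\Phi(ut)\big|\quad\text{is negligible}.
\end{equation}

The function $\Phi$ is continuous. So the largest jump of $X_t$ on $[0,T]$ tends to zero in probability, which excludes $J_1$ convergence to $W$. Furthermore, $W$ has no positive jumps. By \eqref{star} and Lemma \ref{m1}, $X_t\Mc W$ if and only if, for every $T$,
$$U:=\sup_{0\leq x\leq x'\leq Tt,\ x'-x\leq s_J}\big(\Phi(x)-\Phi(x')\big)$$
is negligible. To decide when this happens we use the identity
\begin{equation}\label{drop}
\Phi(x)-\Phi(x')=\frac1b\int_{[0,\,Tt]\cap L_J}\big(h(x-y)-h(x'-y)\big)\dd y.
\end{equation}

Assume \eqref{M}, and fix $\varepsilon\in(0,1)$. The integrand in \eqref{drop} is nonpositive for $y>x$. The points with $0\leq x-y\leq\varepsilon a$ contribute at most $H(\varepsilon a)/b\sim\varepsilon h(a)/h(t)\leq C\varepsilon$. At the remaining points, both arguments of $h$ lie in $[\varepsilon a,Tt]$. Moving them to the nearest points of $[a,t]$ preserves their order and changes $h$ by $o(h(t))$, by slow variation and \eqref{B}. By \eqref{M}, the integrand is thus at most $o(h(t))$ there, uniformly. With \eqref{Mt} we get $U\leq C\varepsilon+o_P(1)$. Hence $U$ is negligible.

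Assume now that \eqref{M} fails. Choose $w_t=o(t)$ with $w_t\geq a$ such that $h(y)/h(t)\to1$ uniformly in $y\in[w_t,Tt]$. Replacing $x,y$ in \eqref{M} by $x\wedge w_t$, $y\wedge w_t$ changes the ratio by $o(1)$. So there are $\varepsilon>0$ and, along a sequence of values of $t$, points $a\leq x_t\leq y_t\leq w_t$ with
$$h(x_t)-h(y_t)\geq2\varepsilon h(t).$$
Consider pairs of gaps longer than $\theta_J$ at distance at most $w_t$ from each other, the first of which starts in $[0,Tt]$. By Lemma \ref{count} and the renewal property, their expected number is at most
$$Cn\tF(\theta_J)^2\,\frac{w_t}{m(w_t)}\leq\frac{C_Jw_t}{n\,m(w_t)}\to0.$$
In view of \eqref{third}, with probability at least $1/3$ there is no such pair, $M_t\leq t$, and $\xi_k>a$ for some $k\leq N(t)$. On this event take $x:=S_k+x_t$ and $x':=S_k+y_t$ in \eqref{drop}. The gaps in $L_J$ after $I_k$ start after $x'$ and contribute nothing. Those before $I_k$ contribute $o_P(1)$, because both arguments of $h$ lie in $[w_t,Tt]$. The gap $I_k$ contributes
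$$\frac1b\int_0^{\xi_k}\big(h(x_t+z)-h(y_t+z)\big)\dd z=\frac{\xi_k}a\cdot\frac{h(x_t)-h(y_t)}{h(t)}+o_P(1).$$
Here we used slow variation, \eqref{B}, $x_t\geq a$ and $\xi_k\leq M_t=O_P(a)$. Thus $\limsup_{t}\mmp\{U>\varepsilon\}\geq1/3$ for every $J$, and $U$ is not negligible.

\smallskip
\noindent {\sc Case (A4)}. Now set $Z_t(u):=\tF(t)N(ut)$. Then $Z_t\Jc W$ by \cite[Corollary 3.4]{MS}, and $X_t(u)=\int_{[0,\,u]}h_t(u-y)\dd Z_t(y)$. Since $h/\tF$ varies regularly with positive index, we may modify $h$ near zero as before. The integral over $[0,u-\delta]$ differs from $\Psi_\delta Z_t(u)$ by at most $Z_t(T)\sup_{y\in[\delta,T]}|h_t(y)-y^\beta|=o_P(1)$.

Take $0<2\eta<\alpha+(\beta\wedge0)$ and redefine $n_j:=\lceil2^{-(\alpha-\eta)j}/\tF(t)\rceil$. As $m(s)/s\geq\tF(s)$, Potter's bound gives $n_jm(2s_j)/s_j\geq2^{\eta j/2}/C$. Apply Lemma \ref{count} to the windows of Step 1. With probability at least $1-C2^{-J}$ we have $N(x)-N(x-s_j)\leq n_j$ for all $x\leq Tt$ and $J\leq j\leq j_t$. On this event, for all $u\leq T$,
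$$\int_{(u-\delta,\,u]}h_t(u-y)\dd Z_t(y)\leq C\sum_{j=J}^{j_t}\frac{h(s_j)}{h(t)}\tF(t)n_j\leq C2^{-(\alpha+\beta-2\eta)J}.$$
By (P2) and the approximation theorem, $X_t\Jc Y$. This completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
After the modification near zero, $h$ is monotone on $[0,\infty)$. In (a), condition \eqref{M} is trivial. Also $g_t(x)\leq Cxh(t)$ for $x\leq t$, so for $\alpha=2$ condition \eqref{G} follows from $t\tF(\varepsilon a)\to0$. In (b) we have $g_t=H$, and the supremum in \eqref{M} equals $h(a)/h(t)-1$. In (c), $H(x)\sim x^{1+\beta}/(1+\beta)$ and $b\sim\sigma\mu^{-1/2}t^{1/2+\beta}$. The condition in (b) then says that $t\tF(\varepsilon t^{(1+2\beta)/(2+2\beta)})\to0$ for all $\varepsilon>0$.
\end{proof}

\section{Sharpness of condition \eqref{V}}\label{sharp}

For $\beta>0$ the conditions \eqref{G} and \eqref{M} hold automatically, and one might hope that regular variation of $h$ alone is sufficient, as it is in case (A4). This is false for every law of $\xi$ with $\alpha\geq 1$.

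\begin{thm}\label{counter}
Let $\alpha\in[1,2]$ and $\beta>0$.

\noindent (a) For every law of $\xi$ as in (A1)--(A3) or (A5) there are $h\in D$ with $h(x)\sim x^\beta$ and $t_i\to\infty$ such that $\sup_{u\leq3}X_{t_i}(u)\to\infty$ in probability.

\noindent (b) Let $\xi$ be integer-valued, $p<\infty$ and $1/p+1/\alpha\leq1$. In the case of equality assume that $a(t)=O(t^{1/\alpha})$, as in (A1). Then
$$h(x):=x^\beta+x^{\beta-1/p}\cos(2\pi x)1_{\{x\geq1\}}$$
satisfies \eqref{V}, but $X_t(1)$ does not converge in distribution to $Y(1)$.
\end{thm}

\begin{proof}
The expression $\mu_tX(x)-H(x)$ is linear in $h$, and Theorem \ref{main} applies to the summand $x^\beta$.

(a) Given $k\in\mn$, put $Q:=4k$. Let $B_l$ be the set of $x\in\mr$ for which the fractional part of $Q^lx$ is less than $1/(2k)$, and let $A_k:=B_1\cup\ldots\cup B_k$. The set $A_k$ is $1$-periodic, and $|A_k\cap[0,1)|\leq1/2$.

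For any reals $y_1,\ldots,y_k$, every interval of length one contains a point $x$ with $x-y_l\in A_k$ for all $l$. Indeed, $y_l+B_l$ has period $Q^{-l}$ and consists of intervals of length $2Q^{-l-1}$. Any interval of length $2Q^{-l}$ contains one of these, so they can be chosen nested for $l=1,\ldots,k$.

For positive integers $t_i$ with $t_{i+1}>3t_i$ set $k_i:=\lceil2t_i/\mu_{t_i}\rceil$, $\varepsilon_i:=(a(t_i)/t_i)^{1/2}$ and
$$f_i:=\varepsilon_it_i^\beta1_{A_{k_i}\cap[t_i,\,2t_i)},\qquad h(x):=x^\beta+\sum_if_i(x).$$
Then $h\in D$, and $h(x)\sim x^\beta$ because $\varepsilon_i\to0$. Let $t_i$ grow so fast that $\sum_{l<i}\int f_l\leq a(t_i)t_i^\beta$.

Put $t=t_i$. With probability tending to one, $N(t)\leq k_i$. There is then a point $x\in[2t,2t+1]$ such that $x-S_l\in A_{k_i}$ whenever $S_l\leq t$. If also $S_l>1$, then $x-S_l\in[t,2t)$. Hence the contribution of $f_i$ to $\mu_tX(x)-H(x)$ is at least
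$$\varepsilon_it^\beta\big(\mu_t(N(t)-N(1))-t/2\big)=\varepsilon_i^{-1}a(t)t^\beta\big(1/2+o_P(1)\big).$$
The functions $f_l$ with $l<i$ together contribute at least $-a(t)t^\beta$, and those with $l>i$ contribute nothing. The summand $x^\beta$ contributes $O_P(a(t)t^\beta)$ uniformly on $[0,3t]$. Division by $a(t)h(t)$ gives the claim.

(b) On $[x,2x]$ the second summand of $h$ has supremum norm $O(x^{\beta-1/p})$ and total variation $O(x^{\beta+1-1/p})$. So \eqref{V} follows from \eqref{interp}. For integer $t$ we have $\cos(2\pi(t-S_k))=1$ for all $k$. The contribution of the second summand to $\mu X(t)-H(t)$ is therefore at least
$$C^{-1}N(t/2)\,t^{\beta-1/p}-C(1+t^{\beta-1/p}).$$
By assumption, $t^{1-1/p}/a(t)$ is bounded away from zero. So the contribution to $X_t(1)$ exceeds a positive constant with probability tending to one. The contribution of $x^\beta$ converges in distribution to $Y(1)$, and the sum cannot do the same.
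\end{proof}

Part (b) shows that the range of $p$ in Theorem \ref{main} cannot be enlarged. It does not exclude larger values of $p$ for special laws, for instance absolutely continuous ones, and we do not address that question.

\section{Appendix}

\subsection{Probabilistic tools}

\begin{lemma}\label{count}
For $x\in\mr$, $s>0$, an integer $k\geq0$ and a Borel set $A$,
$$\mmp\{N(x+s)-N(x)>k\}\leq\exp\Big(1-\frac{km(s)}{2s}\Big),$$
$$\me\#\{i\in\mn:\ x<S_{i-1}\leq x+s,\ \xi_i\in A\}\leq\frac{4es}{m(s)}\mmp\{\xi\in A\}.$$
\end{lemma}
\begin{proof}
By the strong Markov property at $N(x)$, the first probability is at most $\mmp\{S_k\leq s\}\leq e(\me e^{-\xi/s})^k$. The inequality $1-e^{-y}\geq(y\wedge1)/2$ gives the first bound. Summation over $k$ yields $\me(N(x+s)-N(x))\leq4es/m(s)$. The second bound follows because $\xi_i$ is independent of $S_{i-1}$.
\end{proof}

\begin{lemma}\label{mom}
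Let $q>1$, $q\neq2$ and $r:=q\wedge2$. Let $d_1,\ldots,d_l$ be independent and centered, with $|d_i|\leq1$ and $\sum_i\me|d_i|^r\leq A$. Let $V$ be the $q$-variation of the sequence $(d_1+\ldots+d_i)_{0\leq i\leq l}$. Then, for each $k>1$, $\me V^k$ is bounded by a constant depending only on $q$, $k$ and $A$.
\end{lemma}
\begin{proof}
We have $\me V^r\leq C_q\sum_i\me|d_i|^r$. For $q>2$ this is L\'epingle's inequality \cite{Lep}. For $q<2$ it is due to Bretagnolle, see \cite{PX} for the martingale version. Further, $V$ is the norm of the sum of the independent centered vectors $e_i:=d_i1_{\{i,\ldots,l\}}$ in the space of sequences on $\{0,\ldots,l\}$ vanishing at $0$, normed by $V_q$. Here $\|e_i\|=|d_i|\leq1$. The Hoffmann-J{\o}rgensen inequality \cite[Theorem 6.20]{LT} gives
$$(\me V^k)^{1/k}\leq C_k\big(\me V+(\me\max\nolimits_i\|e_i\|^k)^{1/k}\big),$$
with $C_k$ independent of the Banach space.
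\end{proof}

\begin{lemma}\label{flt}
For $\alpha\in[1,2]$, $Z_t\Mc W$.
\end{lemma}
\begin{proof}
We first check that $(\lfloor n\rfloor\mu_t-S_{\lfloor n\rfloor})/a$ converges in distribution to $W(1)$. For $\alpha>1$ this is the classical stable limit theorem \cite[XVII.5]{Feller}. For $\alpha=1$ we give the computation, since it identifies the drift. For $z\neq0$,
$$n\Big(\me e^{\ii z\xi/a}-1-\frac{\ii zm(a)}a\Big)=\ii z\int_0^\infty\big(e^{\ii zy}-1_{\{y\leq1\}}\big)n\tF(ay)\dd y,$$
the integral being improper at infinity. By Lemma \ref{scale}, $n\tF(ay)\to1/y$ locally uniformly on $(0,\infty)$. Near zero, $\int_0^\varepsilon yn\tF(ay)\dd y\to\varepsilon$ by Karamata's theorem. By monotonicity of $\tF$, the integral over $[A,\infty)$, $A>1$, is at most $4n\tF(aA)/|z|$ in absolute value. So the right-hand side converges to
$$\ii z\int_0^\infty\frac{e^{\ii zy}-1_{\{y\leq1\}}}y\dd y=\ii z\Big(-\gamma-\log|z|+\frac{\ii\pi}2\,{\rm sgn}\,z\Big)=\psi(-z).$$
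Moreover, $n|\me e^{\ii z\xi/a}-1|^2=O((t/a)^2/n)\to0$, because $t/a$ varies slowly. The asserted convergence follows.

For random walks, one-dimensional convergence to the value of a L\'evy process implies $J_1$ convergence to that process \cite[Theorem 16.14]{Kal}. Since $\mu_t/a\to0$, the functions $f_t(u):=S_{\lfloor nu\rfloor}/t$ thus satisfy $(t/a)(f_t-{\rm id})\Jc-W$, where $t/a\to\infty$. By the inversion theorem with linear centering \cite[Theorem 13.7.1]{Whitt}, this implies $(t/a)(f_t^{-1}-{\rm id})\Mc W$, where $f_t^{-1}(u):=\inf\{v:f_t(v)>u\}$. It remains to note that $f_t^{-1}(u)=N(ut)/n$.
\end{proof}

For $f\in D$ put $w_T(f,\delta):=\sup\{f(v)-f(u):0\leq u\leq v\leq T,\ v-u\leq\delta\}$.

\begin{lemma}\label{m1}
Let the finite-dimensional distributions of $D$-valued processes $X_t$ converge to those of a L\'evy process $W$ without positive jumps. Then $X_t\Mc W$ if and only if
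$$\lim_{\delta\to0}\limsup_{t\to\infty}\mmp\{w_T(X_t,\delta)>\varepsilon\}=0\quad\text{for all }T,\varepsilon>0.$$
\end{lemma}
\begin{proof}
Let $u_1\leq u\leq u_2\leq u_1+\delta$ be points of $[0,T]$. The distance from $f(u)$ to the segment with endpoints $f(u_1)$ and $f(u_2)$ is at most $(f(u)-f(u_1))^+\vee(f(u_2)-f(u))^+$. Hence $w_T$ dominates the $M_1$ oscillation function, which is the supremum of these distances. Finite-dimensional convergence, together with the displayed condition for that oscillation function, is Skorohod's criterion for $M_1$ convergence \cite[Theorem 3.2.1]{Skor}. This proves sufficiency.

Conversely, let $f_k\to f$ in $(D[0,T],M_1)$, where $f$ has no positive jumps. There are parametric representations $(z_k,r_k)$ of $f_k$ converging uniformly to a representation $(z,r)$ of $f$, with $r$ the time component. Since $f$ jumps only downwards, $z(s')-z(s)\leq w_T(f,2\delta)$ whenever $s\leq s'$ and $r(s')-r(s)\leq2\delta$. Therefore $\limsup_kw_T(f_k,\delta)\leq w_T(f,2\delta)$, and the right-hand side tends to zero with $\delta$. Skorohod's representation theorem now gives necessity.
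\end{proof}

\subsection{Analytic tools}

\begin{lemma}\label{scale}
Let $\alpha\in[1,2]$. Then $a(t)$ varies regularly with index $1/\alpha$, $a(t)=o(t)$, and $\mu_t\sim m(t)$. For $y>0$, $n\tF(ya)$ tends to $y^{-\alpha}$ if $\alpha<2$ and to $0$ if $\alpha=2$. If $q>\alpha$, with $q<2$ when $\alpha<2$, and $r:=q\wedge2$, then for all large $t$ and all large $\theta\leq a$,
$$\tF(\theta)+\theta^{-r}\me\xi^r1_{\{\xi\leq\theta\}}+\theta^{-1}\big|\mu_t-\me\xi1_{\{\xi\leq\theta\}}\big|\leq\frac Cn\Big(\frac a\theta\Big)^q.$$
\end{lemma}
\begin{proof}
The function $m$ varies slowly, and $c$ varies regularly with index $1/\alpha$ \cite[Theorem 1.5.12]{BGT}. Hence so does $a$. The relations $a=o(t)$ and $\mu_t\sim m(t)$ need proof only for $\alpha=1$. In that case $\tF(a)\sim m(t)/t$, while $\tF(\varepsilon t)=o(m(t)/t)$ for each $\varepsilon>0$ by \cite[Proposition 1.5.9a]{BGT}. Thus $a=o(t)$. Next,
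$$m(t)-m(a)=t\tF(a)\int_{a/t}^1\frac{\tF(ty)}{\tF(a)}\dd y=o(m(t)),$$
since the integrand is at most $1$ and tends to zero for each $y>0$.

Put $v(\theta):=\tF(\theta)$ if $\alpha<2$, and $v(\theta):=\theta^{-2}\me\xi^21_{\{\xi\leq\theta\}}$ if $\alpha=2$. This function varies regularly with index $-\alpha$, and $nv(a)$ has a finite limit, equal to $1$ if $\alpha<2$. If $\alpha=2$, then $\tF=o(v)$. This gives the limit of $n\tF(ya)$.

By Potter's bound, $v(\theta)\leq Cn^{-1}(a/\theta)^q$. By the standard relations between truncated moments \cite[VIII.9]{Feller}, the first two terms in the asserted inequality are $O(v(\theta))$. For $\alpha>1$ so is the third, which equals $\theta^{-1}\me\xi1_{\{\xi>\theta\}}$. For $\alpha=1$ the third term equals $\tF(\theta)+\theta^{-1}\int_\theta^a\tF(y)\dd y$, and it suffices to integrate the bound $\tF(y)\leq Cn^{-1}(a/y)^q$.
\end{proof}

\begin{lemma}\label{gap}
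Let $h$ vary regularly with index $\beta>-1$ and be bounded away from $0$ and $\infty$ on compact subsets of $[0,\infty)$. Put $h_t^*(x):=\sup_{x\leq y\leq t}h(y)$, and fix $T\geq1$. There are $C,\chi>0$ such that, for $1\leq x'\leq x\leq t$,
\begin{equation}\label{g1}
C^{-1}xh_t^*(x)\leq g_t(x)\leq\sup_{0\leq y\leq Tt}\int_y^{y+2x}h(z)\dd z\leq Cxh_t^*(x),
\end{equation}
\begin{equation}\label{g2}
g_t(x')\leq C(x'/x)^\chi g_t(x).
\end{equation}
\end{lemma}
\begin{proof}
If $y\geq x$, then $h$ is comparable with $h(y)$ on $[y,y+2x]\subset[y,3y]$. For $y\in[t,Tt]$, $h(y)$ is comparable with $h(t)$. If $y\leq x$, the integral in \eqref{g1} is at most $H(3x)\leq Cxh(x)$ by Karamata's theorem. These facts prove \eqref{g1}. Take $0<\chi<1+(\beta\wedge0)$. Potter's bound gives $h_t^*(x')\leq C(x'/x)^{\chi-1}h_t^*(x)$, and \eqref{g2} follows from \eqref{g1}.
\end{proof}

\end{document}
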